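# Linear $q$-difference equations with $|q|=1$: local index theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study holomorphic linear $q$-difference systems of arbitrary rank on complex disks and annuli, where $q$ is a non-Liouville point of the unit circle. We give a necessary and sufficient condition for their cohomology to be finite-dimensional, and we compute the index whenever it exists. Lyapunov exponents play the role of the radii of convergence of the $p$-adic theory. The small divisors are governed by finitely many exponents attached to each boundary circle, and no condition on their differences is needed. As an application, we determine exactly which points are forward regular, in the sense of Oseledets' theorem, for any invertible analytic cocycle over the rotation by $q$.

## Introduction

An index theorem for a linear functional equation on a disk or an annulus has to decide when the cokernel is finite-dimensional, and then to compute the index. Small divisors make both tasks difficult.

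The best developed case is that of $p$-adic differential equations. Robba [Ro1, Ro2] introduced a generalized index at the boundary and related it to the radii of convergence. Christol and Mebkhout [CM1, CM2] and Dwork [Dw] constructed exponents that measure the small divisors. Poineau and Pulita [PP] gave the local theory its general form. Near each boundary they split off a *Robba part*, and they express the contribution of its complement as a slope of the total height of the convergence Newton polygon. Their index formula then rests on two properties of the Robba parts: they must be Fredholm, and their indexes must contribute zero. These properties hold if the exponents and their differences are non-Liouville. Section 2.6 of [PP] points out that the condition on differences is not necessary, and that no Robba part of finite non-zero index is known. This raises two questions. What is the exact arithmetic condition for finiteness? Does the index formula hold whenever the index exists?

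We answer both questions in the archimedean setting where the same difficulties occur, that of equations
$$A_1(x)f(qx)-A_0(x)f(x)=g(x)$$
with holomorphic matrix coefficients and $|q|=1$. Throughout the paper we assume
$$\lim_{n\to\infty}|q^n-1|^{1/n}=1. \tag{D}$$
This is exactly the condition for $f(qx)-f(x)$ to have an index on a disk.

For $|q|\ne1$, index theorems are due to Bézivin and Ramis (cf. [Be] and [RSZ, Section 3.2]). For $|q|=1$, Di Vizio [DV] classified germs of equations at the origin under Diophantine assumptions. We know of no earlier index theorem of this generality on a prescribed disk or annulus.

The substitute for the radii comes from Avila's global theory [Av1] and its extension to higher rank by Avila, Jitomirskaya and Sadel [AJS]. In Section 1 we consider the Lyapunov exponents $L_1(t)\ge\dots\ge L_r(t)$ of $A_0^{-1}A_1$ on the circle $\log|x|=t$, and the *total height*
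$$h(t)=\int_{\log|x|=t}\log|\det A_0|+\sum_i\max(L_i(t),0).$$
It is convex and piecewise affine with integer slopes. Where it is affine and there are no singular points, the zero Lyapunov exponents define a direct summand, the Robba part. To it we attach a tuple $(\lambda_i)$ of points of the unit circle, its *exponent*. Section 2 is devoted to the main result.

**Theorem 1** (cf. Theorem 2.4.1). *Let $X=\{a<\log|x|<b\}$ with $a,b$ finite. Let $A_0,A_1\in M_r(\mathcal O(X))$, and assume that $\det A_0\det A_1$ has finitely many zeros. The operator $Pf=A_1f(qx)-A_0f(x)$ has finite-dimensional cokernel on $\mathcal O(X)^r$ if and only if both of the following hold.*

1. *The function $h$ is affine near $a$ and near $b$.*
2. *As $n\to+\infty$, one has $|\lambda q^{n}-1|^{1/n}\to1$ for every component $\lambda$ of the exponent near $b$, and $|\lambda q^{-n}-1|^{1/n}\to1$ for every component of the exponent near $a$.*

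*In this case the index of $P$ is $h'(a^+)-h'(b^-)$. The same holds on a disk $\{\log|x|<b\}$, with the conditions at $b$ only and with index $-h'(b^-)$.*

No growth condition is imposed on the coefficients. Condition 1 is automatic if they extend holomorphically across the boundary.

In Section 3 we compare an equation with its restrictions and with its Fourier dual. The second comparison makes the exceptional set in Oseledets' theorem explicit.

**Theorem 2** (cf. Theorem 3.3.1). *Let $M$ be a real-analytic map from the unit circle to $GL_d(\mathbb C)$. There is a finite subset $\Sigma$ of the circle with the following property. The recurrence $u_{n+1}=M(q^n\mu)u_n$, $n\ge0$, is Lyapunov–Perron regular if and only if*
$$\lim_{n\to+\infty}|q^n\mu-\zeta|^{1/n}=1\qquad\text{for all }\zeta\in\Sigma .$$
*For every such $\mu$, the growth rates of its solutions are the Lyapunov exponents of $M$, with their multiplicities.*

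For an $SL_2(\mathbb R)$ cocycle with positive exponent and acceleration $\omega$, the set $\Sigma$ has at most $2\omega$ points. Bochi, Pesin and Sarig [BPS] proved a Baire category dichotomy for the set of regular points. Finite critical sets appear in perturbative regimes in the work of Young [Yo]. For the almost Mathieu operator, the effect of phase resonances was described by Jitomirskaya and Liu [JL]. The link between acceleration and winding numbers is known [Av1, WWYZ]. So is the principle that acceleration measures a central part of the dual equation [GJYZ, GJ]; see also [LWYZ]. Section 3.2 is a version of this principle.

The exponents are constructed in Appendix A, from approximate normal forms at every scale. These are a quantitative form of almost reducibility. Almost reducibility was proved for $SL_2(\mathbb R)$ by Avila [Av2] (see also [Ge]), and the matrix case is the subject of the recent preprint [IM]. We claim no priority for it, but we prove the precise estimates that we need. The appendix borrows the interpolation trick of [Ji], the $\bar\partial$ method of the corona theorem, and the selection of a frame through a determinant from [Dw].

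Our results concern the field $\mathbb C$ only. We do not address Dwork's conjecture that $p$-adic operators with algebraic coefficients have an index (cf. [CM2]), nor its analogue here.

## 1. Definitions and notations

We write $\mathbb T$ for the unit circle and $\sigma f(x)=f(qx)$. Integrals over circles are averages. By (D),
$$\Delta(N):=\min_{0<|k|\le N}|q^k-1|=e^{-o(N)}.$$
We say that $\lambda\in\mathbb T$ is *non-Liouville at $\pm\infty$* if $|\lambda q^{\pm n}-1|^{1/n}\to1$ as $n\to+\infty$. A tuple has this property if all its components do.

### 1.1. Norms

For an interval $I$, put $X_I=\{\log|x|\in I\}$. Let $f=\sum f_kx^k$ be a Laurent series with vector or matrix coefficients. We call the indices $k$ its *frequencies*. We use the $\ell^1$ norm on $\mathbb C^r$ and the associated norm on matrices. For $J=[\alpha,\beta]$, set
$$w_J(k)=\max(e^{k\alpha},e^{k\beta}),\qquad \|f\|_J=\sum_k|f_k|\,w_J(k).$$
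This defines a Banach algebra $\mathcal B_J$ on which $\sigma$ is an isometry. For $J=\{t\}$ we write $\|f\|_t$ and $\mathcal B_t$. The dual norm is
$$\|\psi\|_J^*=\sup_{k,i}|\psi(x^ke_i)|/w_J(k).$$

We write $J\Subset J'$ if $J'$ contains the $\eta$-neighborhood of $J$ for some $\eta>0$. Then
$$\sum_{|k|\ge N}|f_k|w_J(k)\le e^{-\eta N}\|f\|_{J'}. \tag{1.1}$$
In particular, $\mathcal B_{J'}\to\mathcal B_J$ and its adjoint are compact. We denote by $\Pi_+$ the projection on frequencies $k\ge0$.

### 1.2. The total height

Let $X$ be an annulus $X_{(a,b)}$ with $a,b$ finite, or a disk $\{\log|x|<b\}$ with $b$ finite. An *equation* on $X$ is an operator $P=A_1\sigma-A_0$, where $A_i\in M_r(\mathcal O(X))$ and $\det A_0\det A_1$ has finitely many zeros. These zeros are the *singular points*. Scalar equations of higher order take this form through companion matrices.

Let $H^0(X,P)$ and $H^1(X,P)$ be the kernel and the cokernel of $P$ on $\mathcal O(X)^r$. Orbits are dense in circles, so a solution is determined by its value at one point of a non-singular circle. Hence $\dim H^0\le r$.

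Put $A=A_0^{-1}A_1$ and $T=A\sigma$, and write $T^n=A^{(n)}\sigma^n$. The Lyapunov exponents are defined by
$$L_1(t)+\dots+L_k(t)=\lim_{n\to\infty}\frac1n\int_{\log|x|=t}\log|\wedge^kA^{(n)}|.$$
They are finite. We use three known facts about cocycles over an irrational rotation.

* **(F1)** The top exponent of a holomorphic matrix cocycle, not necessarily invertible, is a convex and piecewise affine function of $t$ if it is finite [AJS, Theorem 1.3].
* **(F2)** If $L_k(t_0)>L_{k+1}(t_0)$ and $L_1+\dots+L_k$ is affine near $t_0$, then a holomorphic cocycle has a dominated splitting on the circle $\log|x|=t_0$ separating the first $k$ exponents from the others. This splitting is unique and extends holomorphically to nearby circles [AJS, Theorem 1.2 and Section 3].
* **(F3)** For a continuous invertible cocycle on a circle, $\frac1n\log\max|A^{(n)}|$ converges to the top exponent [Fu].

**Definition 1.2.1.** For $0\le k\le r$, put
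$$h_k(t)=\int_{\log|x|=t}\log|\det A_0|+L_1(t)+\dots+L_k(t).$$
The *total height* is $h=\max_kh_k$. A *zone* is an open interval $I$ such that $X_I\subset X$ contains no singular point and $h$ is affine on $I$.

By Jacobi's formula for the minors of an inverse, $\det A_0\cdot\wedge^kA$ is holomorphic. Its top exponent is $h_k$. So the $h_k$ and $h$ are convex and piecewise affine, by (F1).

### 1.3. The Robba part

**Definition 1.3.1.** A *Robba module* on $I$ is an operator $T=A\sigma$, with $A\in GL_r(\mathcal O(X_I))$, all of whose Lyapunov exponents vanish on $I$.

By (F3), the maximum principle and Cauchy's inequalities, this means that $\|A^{(n)}\|_J\le e^{o(|n|)}$ as $n\to\pm\infty$, for every compact $J\subset I$. In particular the spectrum of $T$ on $\mathcal B_J^r$ lies in $\mathbb T$.

**Proposition 1.3.2.** *Let $I$ be a zone of $P$. There is $G\in GL_r(\mathcal O(X_I))$ such that*
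$$G^{-1}TG=T^+\oplus T^{\rm R}\oplus T^-,$$
*where $T^{\rm R}$ is a Robba module. The powers of $T^-$ and of $(T^+)^{-1}$ decay exponentially on $\mathcal B_t$, locally uniformly in $t\in I$. If $T^+=A^+\sigma$, then on $I$*
$$h'=\operatorname{wind}(\det A_0)+\operatorname{wind}(\det A^+)\in\mathbb Z.$$

*Proof.* Each $h_k$ is convex and bounded by the affine function $h$. So it equals $h$ everywhere on $I$ or nowhere on $I$. At a given $t$, the indices with $h_k=h$ run from the number $k_1$ of positive exponents to the number $k_2$ of non-negative ones. Hence $k_1$ and $k_2$ are constant on $I$.

The function $h_0$ is affine on $I$, so (F2) applies to $k_1$ and $k_2$ whenever they differ from $0$ and $r$. This gives three invariant holomorphic subbundles, carrying the positive, zero and negative exponents. Holomorphic bundles on an annulus are trivial, which gives $G$. The decay follows from (F3), as above. Finally $h(t)=\int\log|\det A_0\det A^+|$, and Jensen's formula gives the slope. ∎

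We call $T^{\rm R}$ the *Robba part* of $P$ on $I$.

### 1.4. Exponents

Let $T$ be a Robba module of rank $r$ on $I$. Let $J\subset I$ be a compact interval with non-empty interior.

**Definition 1.4.1.** A *normalizing sequence* on $J$ consists, for all large $n$, of a matrix $B_n\in GL_r(\mathcal B_J)$, a diagonal integer matrix $K_n$ and a constant matrix $\Lambda_n$, such that
$$\|B_n^{\pm1}\|_J\le e^{o(n)},\qquad |K_n|=O(n),\qquad \|B_n^{-1}TB_n-T_n\|_J\le e^{-n},$$
where $T_n:=x^{-K_n}\Lambda_n\sigma\, x^{K_n}$. The norm of an operator $U\sigma$ means the norm of the matrix $U$.

In particular $\|T_n\|_J\le e^{o(n)}$. The operator $T_n$ preserves the *blocks*
$$V_l=x^{l-K_n}\mathbb C^r\qquad(l\in\mathbb Z),$$
and acts on $V_l$ by $q^l\Lambda_n$. Each norm $\|\cdot\|_t$ is additive over the blocks. Rescaling $x$ replaces $\Lambda_n$ by a conjugate matrix, so we may move any point of $I$ to $t=0$.

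**Theorem 1.4.2.** *Let $T$ be a Robba module of rank $r$ on $I$.*

1. *Normalizing sequences exist on every such $J$.*
2. *There is $(\lambda_1,\dots,\lambda_r)\in\mathbb T^r$ with the following property. For every normalizing sequence there are $c,C>0$ such that, for large $n$, the eigenvalues $\nu_i$ of $\Lambda_n$ can be ordered so that*
$$|\nu_i-q^{l_i}\lambda_i|\le e^{-cn}\quad\text{for some integers }|l_i|\le Cn. \tag{1.2}$$

The proof is in Appendix A, which does not use Sections 2 and 3. Any such tuple is called an *exponent* of $T$. As in the $p$-adic theory, it is unique only up to a weak equivalence, here the one expressed by (1.2). Our statements hold for any choice.

An exponent remains one after a change of basis or a restriction to a subinterval. For $\mu\in\mathbb T$, the tuple $(\mu\lambda_i)$ is an exponent of $\mu T$. If $A$ is constant, its eigenvalues form an exponent.

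**Lemma 1.4.3.** *Assume that $0\in I$ and that some $\lambda_i$ is Liouville at $+\infty$. Then there is $\gamma>0$ such that, for infinitely many $m$, there is a vector polynomial $f_m$ with frequencies in $[3m/4,5m/4]$ and*
$$\|f_m\|_0=1,\qquad\|(T-1)f_m\|_0\le e^{-\gamma m}.$$

*Proof.* Take a normalizing sequence on a neighborhood of $0$. Let $m$ run through integers for which $|\lambda_iq^m-1|$ is exponentially small. Put $n=\lfloor\kappa m\rfloor$, with $\kappa>0$ so small that $|K_n|+|l_i|\le m/8$. Let $v$ be a unit eigenvector of $\Lambda_n$ for $\nu_i$, and put $f=B_nx^{m-l_i-K_n}v$.

Then $\|f\|_0\ge e^{-o(m)}$, and $\|(T-1)f\|_0$ is exponentially small by (1.2). The frequencies outside $[3m/4,5m/4]$ contribute an exponentially small amount, by (1.1). Discard them and normalize. ∎

## 2. The index theorem over open annuli and disks

Let $P$ be an equation on $X$. For $s\ge0$, put
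$$P_s=A_1\sigma-e^sA_0=A_0(T-e^s).$$
We write the proofs for an annulus. The substitution $(x,q)\mapsto(x^{-1},q^{-1})$ exchanges the two boundaries and preserves exponents. So each statement about positive frequencies has a mirror statement about negative ones. For a disk, one uses power series only and omits everything concerning the inner boundary.

### 2.1. Generalized indexes

**Lemma 2.1.1.** *Let $J=[\alpha,\beta]$, where $\alpha$ and $\beta$ lie in zones. For small $s>0$, the operator $P_s$ is injective and Fredholm on $\mathcal B_J^r$, of index $h'(\alpha)-h'(\beta)$. If both Robba parts are zero, this also holds for $s=0$.*

*Proof.* Let $t\in\{\alpha,\beta\}$. Consider the bounded operators on $\mathcal B_t^r$ that commute with $\Pi_+$ modulo compact operators. They form a closed algebra, stable under inversion. It contains $\sigma$, and it contains the multiplication operators, by polynomial approximation.

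For an invertible $Q$ in this algebra, let $\operatorname{ind}_tQ$ be the index of $\Pi_+Q\Pi_+$ on $\Pi_+\mathcal B_t^r$. This is Robba's generalized index. It is additive on products and direct sums, it is invariant under homotopy, and it vanishes on $\sigma$. For a multiplication operator $U$ it equals $-\operatorname{wind}(\det U)$ [GK].

By Proposition 1.3.2, for small $s>0$ the operator $T^+-e^s$ is homotopic to $T^+$ through invertible operators. Likewise $T^{\rm R}-e^s$ and $T^--e^s$ are homotopic to $-e^s$. So $P_s$ is invertible on $\mathcal B_t^r$, and $\operatorname{ind}_tP_s=-h'(t)$. Its compression to negative frequencies therefore has index $h'(t)$.

Finally $\mathcal B_J=\Pi_+\mathcal B_\beta\oplus(1-\Pi_+)\mathcal B_\alpha$, and the off-diagonal blocks of $P_s$ are compact. ∎

### 2.2. Local inverses

Let $I$ be a zone, and let $(\lambda_i)$ be an exponent of its Robba part. An integer $k>0$ is *$(\gamma,s)$-good* if
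$$|\lambda_iq^m-e^s|\ge e^{-\gamma k}\qquad\text{for all $i$ and all $m$ with }|m-k|\le k/2 .$$
Note that
$$|z-e^s|\ge\max(|z-1|,s)\qquad(z\in\mathbb T,\ s\ge0). \tag{2.1}$$

**Lemma 2.2.1.** *Let $J\subset I$ be compact, and let $a<\alpha<\min J$. There is $c>0$ such that, for each $0<\gamma\le c$, there is $k_0$ with the following property. Let $0\le s\le c$, and let $k\ge k_0$ be $(\gamma,s)$-good.*

1. *There is an operator $W$, acting compatibly on the spaces $\mathcal B_t^r$ for $t\in J$, such that*
$$\|Wg\|_t\le e^{(r+1)\gamma k}\|g\|_t,\qquad |(f-WP_sf)_k|\le e^{-kt-ck}\|f\|_t .$$
2. *For each $i$ there is a vector polynomial $u$, with frequencies in $[k/2,2k]$, such that for all $t\in J$*
$$\|u\|_t\le e^{kt+(r+1)\gamma k},\qquad\|P_su-x^ke_i\|_{[\alpha,t]}\le e^{kt-ck}.$$

*Proof.* Choose compact intervals $J\Subset J_1\Subset J_2\subset I$, and a normalizing sequence for $T^{\rm R}$ on $J_2$. Put $n=\lfloor\kappa k\rfloor$, with $\kappa>0$ so small that $|K_n|$ and the integers $|l_i|$ of (1.2) are at most $k/8$. Let $\Pi'$ be the projection on the blocks $V_l$ with $|l-k|\le k/4$. It is the identity on frequencies within $k/8$ of $k$.

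If $\gamma$ is small, the eigenvalues of $T_n$ on these blocks are at distance at least $e^{-\gamma k}/2$ from $e^s$. Each block has dimension at most $r$, and $\|T_n\|_{J_2}\le e^{o(k)}$. By Cramer's rule, $(T_n-e^s)^{-1}\Pi'$ has norm at most $e^{r\gamma k+o(k)}$ on $\mathcal B_t$ for $t\in J_2$.

Put $F=G(1\oplus B_n\oplus1)$ and $\Pi=1\oplus\Pi'\oplus1$, and define
$$W=F\bigl[(T^+-e^s)^{-1}\oplus(T_n-e^s)^{-1}\Pi'\oplus(T^--e^s)^{-1}\bigr]F^{-1}A_0^{-1}.$$
The two outer inverses are uniformly bounded for small $s$. This gives the bound on $W$, for all $t\in J_2$. Up to errors of norm $e^{-n+r\gamma k+o(k)}$, we have
$$1-WP_s=F(1-\Pi)F^{-1},\qquad 1-P_sW=A_0F(1-\Pi)(A_0F)^{-1}.$$

The $k$-th coefficient of $F(1-\Pi)y$ involves only the coefficients $F_j$ with $|j|>k/8$. Similarly, $(1-\Pi)(A_0F)^{-1}x^ke_i$ involves only the coefficients of $(A_0F)^{-1}$ with $|j|>k/8$. By (1.1), these tails are exponentially small on $J_1$. This proves 1. It also shows that $\|P_sWx^ke_i-x^ke_i\|_t$ is exponentially small compared with $e^{kt}$.

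Let $u$ be the part of $Wx^ke_i$ with frequencies in $[k/2,2k]$. By the bound on $W$ at the two ends of $J_1$, the discarded part is exponentially small compared with $e^{kt}$, for $t\in J$ and small $\gamma$. Finally $\|u\|_\alpha\le e^{-(t-\alpha)k/2}\|u\|_t$, so $P_su$ and $x^ke_i$ are both exponentially small at $\alpha$ compared with $e^{kt}$. This proves 2. ∎

**Proposition 2.2.2.** *The following estimates hold uniformly for small $s\ge0$. In each of them, the left side is finite as soon as the right side is.*

1. *Let $\beta<\beta'<\beta''$ lie in a zone whose exponent is non-Liouville at $+\infty$. For $f\in\mathcal B_\beta^r$,*
$$\|f\|_{\beta'}\le C\bigl(\|P_sf\|_{\beta''}+\|f\|_\beta\bigr). \tag{2.2}$$
2. *Let $J\Subset J'\Subset J''$. Assume that their right ends lie in a zone as in 1, and that their left ends lie in a zone whose exponent is non-Liouville at $-\infty$. For $f\in\mathcal B^r_J$ and $\psi\in(\mathcal B^r_{J''})^*$,*
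$$\|f\|_{J'}\le C\bigl(\|P_sf\|_{J''}+\|f\|_J\bigr), \tag{2.3}$$
$$\|\psi\|^*_{J'}\le C\bigl(\|\psi P_s\|^*_J+\|\psi\|^*_{J''}\bigr). \tag{2.4}$$

*Proof.* By (2.1), for each $\gamma>0$ all large $k$ are $(\gamma,s)$-good, uniformly in $s$. Take $\gamma$ small. Let $t\in[\beta,\beta']$ with $\|f\|_t<\infty$. For large $k$, Lemma 2.2.1 gives
$$|f_k|\le e^{-k\beta''+(r+1)\gamma k}\|P_sf\|_{\beta''}+e^{-k(t+c)}\|f\|_t .$$
Hence $\|f\|_{t'}\le C(\|P_sf\|_{\beta''}+\|f\|_t)$ for $t'=\min(t+c/2,\beta')$. Finitely many such steps give (2.2). Together with its mirror statement, this gives (2.3).

For (2.4), let $\beta<\beta'<\beta''$ be the right ends of the three intervals, and let $\alpha''$ be the left end of $J''$. Write $\psi(x^ke_i)=\psi(P_su)+\psi(x^ke_i-P_su)$. For $t\in[\beta',\beta'']$ and large $k$, we get
$$|\psi(x^ke_i)|\le e^{k\beta'}\|\psi P_s\|_J^*+e^{k(t-c)}\|\psi\|^*_{[\alpha'',t]} .$$
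This bounds $\|\psi\|^*_{[\alpha'',t']}$ for $t'=\max(t-c,\beta')$. Iterate from $t=\beta''$, and argue in the same way for negative frequencies. ∎

### 2.3. Necessary conditions

**Proposition 2.3.1.** *If $H^1(X,P)$ is finite-dimensional, then $h$ is affine near the boundary.*

*Proof.* Let $g_1,\dots,g_d$ span a complement of the range. Suppose that $h$ is not affine near the boundary. Its slopes are non-decreasing integers, so there is $J=[\alpha,\beta]$, with ends in zones, such that $h'(\beta)-h'(\alpha)>d$. By Lemma 2.1.1, for each small $s>0$ there is a non-zero $\psi\in(\mathcal B_J^r)^*$ with $\psi P_s=0$ and $\psi(g_i)=0$ for all $i$.

By the open mapping theorem, there are $J'\supset J$ and $C$ such that every $g\in\mathcal O(X)^r$ can be written $g=Pf+\sum y_ig_i$ with $\|f\|_J\le C\|g\|_{J'}$. Then $\psi(g)=(e^s-1)\psi(A_0f)$, and so
$$\|\psi\|^*_{J'}\le C's\,\|\psi\|_J^*. \tag{2.5}$$

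Fix small $\gamma,\delta>0$. We claim that there are arbitrarily large $N$ such that, for $s=e^{-N}$, every $k\ge\delta N$ is $(\gamma,s)$-good at both ends of $J$.

For $k\ge N/\gamma$ this follows from (2.1). Any other bad $k$ yields an integer $m\in[\delta N/2,2N/\gamma]$ with $|\lambda q^{\pm m}-1|<e^{-\gamma m/2}$, where $\lambda$ is a component of one of the two exponents. If $m<m'$ satisfy this inequality for the same $\lambda$ and the same sign, then $\Delta(m')<2e^{-\gamma m/2}$. By (D), $m'/m\to\infty$. So the number of such integers below $Y$ is $o(\log Y)$, and the claim follows.

For these $N$, part 2 of Lemma 2.2.1 and its mirror statement give
$$|\psi(x^ke_i)|\le\tfrac12w_J(k)\|\psi\|_J^*\qquad(|k|\ge\delta N).$$
The supremum defining $\|\psi\|_J^*$ is thus attained at some $|k|<\delta N$. Hence $\|\psi\|^*_J\le e^{|J'|\delta N}\|\psi\|^*_{J'}$, where $|J'|$ is the length of $J'$. This contradicts (2.5) if $\delta|J'|<1$ and $N$ is large. ∎

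The next result does not follow directly from Lemma 1.4.3, because the approximate solutions found there may deteriorate near the open boundary. We get around this with a determinant, which does not depend on the radius.

**Proposition 2.3.2.** *Assume that $H^1(X,P)$ is finite-dimensional, and let $I=(b_0,b)$ be a zone. Then the exponent of its Robba part is non-Liouville at $+\infty$.*

*Proof.* Suppose not. Rescale $x$ so that $[-\eta,\eta]\subset I$ for some $\eta>0$.

*Step 1: solving the equation.* The range of $P$ has finite codimension, so it is closed. The kernel is finite-dimensional. Hence there are continuous operators $S$ and $R$ on $\mathcal O(X)^r$ with $PS=1-R$ and $R$ of finite rank. Let $\iota$ and $\pi$ be the inclusion and the projection of the Robba part, and put $S'=\pi S\Pi_+A_0\iota$. Then
$$(T^{\rm R}-1)S'=1-\pi A_0^{-1}(1-\Pi_++R\Pi_+)A_0\iota .$$
By continuity, there is $t_1\in(0,b)$, and for each $t\in(t_1,b)$ there are $t'\in(t,b)$ and $C$, such that
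$$\|S'g\|_0\le C\|g\|_{t_1},\quad\|S'g\|_t\le C\|g\|_{t'},\quad\|(T^{\rm R}-1)S'g-g\|_t\le C\|g\|_{t_1}. \tag{2.6}$$
By density, $S'$ and these estimates extend to vectors $g$ with entries in $\mathcal B_{[0,t']}$.

Let $\gamma$ and $f_m$ be given by Lemma 1.4.3 for $T^{\rm R}$. Put $\gamma_1=\min(\gamma,1,\eta/4)$ and $\kappa=(b-t_1)/4b$. Fix $t<b$ so close to $b$ that
$$t-t_1\ge2\kappa b,\qquad (r+2)(b-t)<\min(t,\gamma_1/r). \tag{2.7}$$
Take a normalizing sequence on an interval containing $[-\eta,\eta]$ and $t'$. We use its term of index $m$.

*Step 2: a small determinant.* Let $z$ be the part of $B_m^{-1}f_m$ with frequencies in $[m/2,2m]$. By (1.1),
$$\|(T_m-1)z\|_0\le e^{-\gamma_1m+o(m)}\|z\|_0,\qquad z\ne0 .$$
The norm is additive over blocks, so we may replace $z$ by its component in a suitable block $V_l$.

At most $r$ frequencies occur in $V_l$. So we can choose
$$p_-\in\{\kappa^jm/2:0\le j\le r\},\qquad p_+\in\{2m,3m,\dots,(r+2)m\}$$
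such that none of them lies in $[\kappa p_-,p_-)$ or in $(p_+,p_++m]$. Let $V'\subset V_l$ be spanned by the basis vectors with frequency in $[p_-,p_+]$. Let $Q$ be the compression of $T_m-1$ to $V'$. Since $z\in V'$ and $Q$ has norm at most $e^{o(m)}$ for $\|\cdot\|_0$,
$$|\det Q|\le e^{-\gamma_1m+o(m)}. \tag{2.8}$$

*Step 3: a lower bound.* Let $x^pe_i$ be a basis vector of $V'$. Let $y$ be the component in $V_l$ of $B_m^{-1}S'(B_mx^pe_i)$. We omit factors $e^{o(m)}$ in this step. By (2.6),
$$\|y\|_0\le e^{pt_1},\qquad\|y\|_t\le e^{pb},\qquad\|(T_m-1)y-x^pe_i\|_t\le e^{pt_1}+e^{pb-m}.$$
Write $y=y_-+y'+y_+$, where $y'\in V'$, and $y_-$ and $y_+$ carry the lower and the higher frequencies.

The frequencies of $y_-$ are less than $\kappa p$. So $\|y_-\|_t\le e^{\kappa pb}\|y\|_0\le e^{p(t-\kappa b)}$.

The frequencies of $y_+$ exceed $p_++m$. So the component in $V'$ of $(T_m-1)y_+$ has $\|\cdot\|_t$-norm at most
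$$e^{p_+t}\|y_+\|_0\le e^{-mt}\|y\|_t\le e^{pb-mt}.$$

By (2.7), and since $\kappa^rm/2\le p\le(r+2)m$, all these errors are exponentially small compared with $e^{pt}$. Therefore the map $Y\colon x^pe_i\mapsto y'$ satisfies $QY=1+o(1)$ for the norm $\|\cdot\|_t$. Its own norm is at most $e^{(r+2)(b-t)m}$. Restoring the omitted factors,
$$|\det Q|\ge e^{-r(r+2)(b-t)m-o(m)}.$$
By (2.7), this contradicts (2.8). ∎

### 2.4. The index formula

If $h$ is affine near the boundary, we define the *irregularities* as its slopes towards the interior:
$$\operatorname{Irr}_a(P)=h'(a^+),\qquad\operatorname{Irr}_b(P)=-h'(b^-).$$

**Theorem 2.4.1** (Index theorem). *Let $P$ be an equation on $X=X_{(a,b)}$. The following assertions are equivalent.*

* *(i) $H^1(X,P)$ is finite-dimensional.*
* *(ii) The total height is affine near $a$ and near $b$, the exponent near $a$ is non-Liouville at $-\infty$, and the exponent near $b$ is non-Liouville at $+\infty$.*

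*In this case*
$$\dim H^0(X,P)-\dim H^1(X,P)=\operatorname{Irr}_a(P)+\operatorname{Irr}_b(P).$$
*If $X$ is a disk, the same holds without the conditions at $a$ and without the term $\operatorname{Irr}_a(P)$.*

*Proof.* By Propositions 2.3.1 and 2.3.2, (i) implies (ii). Assume (ii). All intervals below have their ends in the two boundary zones. Choose finite combinations $\ell_1,\dots,\ell_{d_0}$ of Laurent coefficients that restrict to a basis of the dual of $H^0(X,P)$.

*The range is closed.* Let $Pf_n$ converge, with $\ell_j(f_n)=0$ for all $j$, and fix $J$. Suppose that $\|f_n\|_J$ is unbounded. By (2.3) and Montel's theorem, a subsequence of $f_n/\|f_n\|_J$ converges to a non-zero solution killed by the $\ell_j$. This is impossible. So $(f_n)$ is bounded in $\mathcal O(X)^r$, again by (2.3), and it has a convergent subsequence.

*The cokernel is finite-dimensional.* A continuous functional on $\mathcal O(X)^r$ is bounded for some norm $\|\cdot\|_{J''}$. By (2.4), on the annihilator of the range all the norms $\|\cdot\|_J^*$ are finite and equivalent. By compactness, this annihilator is finite-dimensional. This proves (i).

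*The index.* Choose Laurent polynomials $g_1,\dots,g_{d_1}$ giving a basis of $H^1(X,P)$. Fix $J$, and consider
$$\widetilde P_s\colon\mathcal B_J^r\oplus\mathbb C^{d_1}\to\mathcal B_J^r\oplus\mathbb C^{d_0},\qquad(f,y)\mapsto\Bigl(P_sf+\sum y_ig_i,\ (\ell_j(f))_j\Bigr).$$
By Lemma 2.1.1, for small $s>0$ this operator is Fredholm of index $\operatorname{Irr}_a+\operatorname{Irr}_b+d_1-d_0$. It is enough to show that it is bijective for small $s>0$.

Suppose that it kills unit vectors $(f_s,y_s)$ along a sequence $s\to0$. By (2.3), the $f_s$ are bounded on a larger interval. So a subsequence converges to a unit vector $(f,y)$ killed by $\widetilde P_0$. By (2.3) with $s=0$, $f$ extends to $X$. The choice of the $g_i$ gives $y=0$, and the choice of the $\ell_j$ then gives $f=0$. This is a contradiction.

Suppose that its adjoint kills unit vectors $(\psi_s,\xi_s)$ along a sequence $s\to0$. Then $\psi_sP_s=-\sum\xi_{s,j}\ell_j$ and $\psi_s(g_i)=0$. By (2.4), the $\psi_s$ are bounded in the dual norm of a smaller interval. So a subsequence converges to a unit vector $(\psi,\xi)$ satisfying the same relations with $s=0$. Evaluating on $H^0(X,P)$ gives $\xi=0$. Then $\psi$ kills the range of $P$ and the $g_i$, so $\psi=0$. This is again a contradiction. ∎

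**Corollary 2.4.2.** *Assume that $A_0$ and $A_1$ are holomorphic near $\overline X$. Then $\mu A_1\sigma-A_0$ has an index for all $\mu\in\mathbb T$ outside a set of Hausdorff dimension zero, and this index does not depend on $\mu$.*

*Proof.* The function $h$ does not depend on $\mu$, and it is affine near the boundary by (F1). The exponents are multiplied by $\mu$. So the exceptional set is a countable union of upper limits of arcs with exponentially decreasing lengths. ∎

## 3. Comparison results

### 3.1. Restriction to a smaller domain

**Corollary 3.1.1.** *Assume that $H^1(X,P)$ is finite-dimensional. Let $X'\subset X$ be obtained by moving the boundary circles inside the boundary zones. Then the restriction maps $H^i(X,P)\to H^i(X',P)$ are isomorphisms.*

*Proof.* Theorem 2.4.1 applies to $X'$. By (2.3), solutions on $X'$ extend to $X$. By (2.4), the annihilators of the two ranges coincide. ∎

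### 3.2. The dual equation

Let $M(z)\in GL_d(\mathbb C)$ be holomorphic near $\mathbb T$, and put $M^{(n)}(z)=M(q^{n-1}z)\cdots M(z)$. Let $\gamma_1(\varepsilon)\ge\dots\ge\gamma_d(\varepsilon)$ be its Lyapunov exponents on the circle $\log|z|=\varepsilon$. Write $\gamma_j=\gamma_j(0)$.

Fix $k$ with $\gamma_k>\gamma_{k+1}$, and put $I=(-\gamma_k,-\gamma_{k+1})$. Let $r=r_k$ be the jump at $\varepsilon=0$ of the slope of $\gamma_1(\varepsilon)+\dots+\gamma_k(\varepsilon)$. We construct a Robba module of rank $r$ on $I$.

For $x\in X_I$, consider the operator on row vectors
$$Q_x\varphi(z)=\varphi(z)-x\,\varphi(qz)M(z).$$
After transposition it is an equation in the variable $z$, with Lyapunov exponents $\log|x|+\gamma_j(\varepsilon)$. For small $|\varepsilon|$, exactly $k$ of these are positive and none is zero. By Lemma 2.1.1, $Q_x$ is injective on $\mathcal B^d_{[-\varepsilon,\varepsilon]}$ for small $\varepsilon>0$, and its cokernel $E_x$ has dimension $r$. The smallness of $\varepsilon$ is locally uniform in $x$. Laurent polynomials span $E_x$, so $E_x$ does not depend on $\varepsilon$.

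If the classes of the rows of a matrix $\Phi$ form a basis of $E_x$, then the map
$$(\varphi,c)\mapsto Q_x\varphi+c\,\Phi \tag{3.1}$$
is invertible, and its inverse is holomorphic in $x$. So the $E_x$ form a holomorphic bundle on $X_I$. Let $\phi(x)$ be a global frame, written as a column. Since $zQ_{qx}=Q_xz$, multiplication by $z$ is an isomorphism $E_{qx}\to E_x$. Define matrices $N^{(n)}$, for $n\in\mathbb Z$, by
$$z^n\phi(q^nx)=N^{(n)}(x)\phi(x),\qquad N=N^{(1)}.$$

Let $J\subset I$ be compact. Near $X_J$, finitely many Laurent monomials generate the bundle, and a surjection of bundles on an open annulus splits. So $\phi$ lifts there to an $r\times d$ matrix $\Phi(x,z)$, holomorphic in $x$ and a Laurent polynomial in $z$. By (3.1), $|N^{(n)}|\le C_\varepsilon e^{\varepsilon|n|}$ on $X_J$ for every small $\varepsilon$. Hence $N^{-1}\sigma$ is a Robba module on $I$. We write its exponent as $(\zeta_{k,1}^{-1},\dots,\zeta_{k,r}^{-1})$.

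Fix $J$ and a small $\varepsilon$. Let $\mathcal A$ be the Banach algebra of series $\sum a_{ij}x^iz^j$ with $zx=qxz$ and with norm $\sum|a_{ij}|w_J(i)e^{\varepsilon|j|}$. Put
$$\mathcal L=1-xM(z),\qquad\mathcal P=z-N(x).$$

**Lemma 3.2.1.** *There are a matrix $\Psi$ over $\mathcal B_J$ and matrices $G,H,R,R'$ over $\mathcal A$ such that*
$$\mathcal P\Phi=H\mathcal L,\qquad\Psi\Phi+G\mathcal L=1,\qquad\mathcal L\Psi=R\mathcal P,\qquad\Phi\Psi+R'\mathcal P=1 .$$

*Proof.* Write elements of $\mathcal A$ with $x$ to the left of $z$. Right multiplication by $\mathcal L$ is then the operator $Q_x$. The inverse of (3.1) is holomorphic near $X_J$, so for row vectors
$$\mathcal A^d=\mathcal A^d\mathcal L\oplus\mathcal B_J^r\Phi .$$
This gives the second identity. By the definition of $N$, it also gives the first.

For $j>0$, we have
$$z^j-N^{(j)}=\sum_{i=0}^{j-1}N^{(j-1-i)}(q^{i+1}x)\,z^i\,\mathcal P .$$
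The factor in front of $\mathcal P$ has norm $O(e^{\varepsilon j})$, since the $N^{(n)}$ grow subexponentially. The same telescoping works for $j<0$. Hence $\mathcal A^r=\mathcal A^r\mathcal P+\mathcal B_J^r$.

Let $F\in\mathcal A^r$ satisfy $F\Phi\in\mathcal A^d\mathcal L$, and write $F=F'\mathcal P+c$. Then $c\Phi\in\mathcal A^d\mathcal L$, so $c=0$. This applies to the rows of $\mathcal L\Psi$ and of $1-\Phi\Psi$, because $\mathcal L\Psi\Phi=(1-\mathcal LG)\mathcal L$ and $(1-\Phi\Psi)\Phi=\Phi G\mathcal L$. ∎

For $t\in J$ and $e^{-\varepsilon}\le|\mu|\le e^{\varepsilon}$, the algebra $\mathcal A$ acts contractively on $\mathcal B_t$ through $z\mapsto\mu\sigma$. In this action $\mathcal P=\mu\sigma-N$, and
$$(\mathcal Lu)_n=u_n-M(q^{n-1}\mu)u_{n-1}.$$

### 3.3. Regular points

Let $\mu\in\mathbb T$. Let $\chi_1\ge\dots\ge\chi_d$ be the values, counted with multiplicity, of $\limsup\frac1n\log|M^{(n)}(\mu)v|$ for $v\ne0$. By Hadamard's inequality and equidistribution,
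$$\sum\chi_j\ \ge\ \lim\tfrac1n\log|\det M^{(n)}(\mu)|=\sum\gamma_j . \tag{3.2}$$
The point $\mu$ is *(forward) Lyapunov–Perron regular* if equality holds.

In that case, choose a basis $(v_j)$ realizing the $\chi_j$. Put $\Gamma=\operatorname{diag}(\chi_j)$ and $Z_n=M^{(n)}(\mu)(v_1,\dots,v_d)e^{-n\Gamma}$. Then $|Z_n|\le e^{o(n)}$ and $|\det Z_n|=e^{o(n)}$, so $|Z_n^{-1}|\le e^{o(n)}$. In particular all the upper limits above are limits.

**Theorem 3.3.1.** *Let $\Sigma$ be the set of the points $\zeta_{k,i}$, where $\gamma_k>\gamma_{k+1}$ and $1\le i\le r_k$. A point $\mu\in\mathbb T$ is regular if and only if $\mu/\zeta$ is non-Liouville at $+\infty$ for every $\zeta\in\Sigma$. In this case $\chi_j=\gamma_j$ for all $j$.*

*Proof.* Assume the arithmetic condition. Fix $k$ with $\gamma_k>\gamma_{k+1}$. Choose $\beta<\beta'<\beta''$ in $I$, and let $J$ contain them. For small $s>0$, apply (F2) and (F3) on the circle $\log|z|=-s$. They give a space $V_s$ of dimension $d-k$ such that, for $v\in V_s$, the series
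$$u=\sum_{n\ge0}M^{(n)}(e^{-s}\mu)v\,x^n$$
lies in $\mathcal B^d_{\beta''}$.

Let $z$ act as $e^{-s}\mu\sigma$, and put $f=\Phi u$. Then $\mathcal Lu=v$, so $\mathcal Pf=Hv$ and $u=\Psi f+Gv$. Moreover $\mathcal P=e^{-s}P_s$ for the equation $P=\mu\sigma-N$, whose exponent is $(\mu/\zeta_{k,i})_i$. By (2.2),
$$\|u\|_{\beta'}\le C(\|u\|_\beta+|v|),$$
with $C$ independent of $s$. The terms of $\|u\|_\beta$ beyond a fixed frequency can be absorbed in the left side. The other terms are $O(|v|)$. So $\|u\|_{\beta'}\le C'|v|$.

Let $s\to0$ along a sequence for which $V_s$ converges. The limit is a space of dimension $d-k$ on which $|M^{(n)}(\mu)v|\le C'e^{-n\beta'}|v|$. Hence $\chi_{k+1}\le-\beta'$. Letting $\beta'\to-\gamma_{k+1}$ gives $\chi_{k+1}\le\gamma_{k+1}$. Also $\chi_1\le\gamma_1$ by (F3). Therefore $\chi_j\le\gamma_j$ for all $j$, and (3.2) forces equality.

Conversely, suppose that $\mu$ is regular and that some $\mu/\zeta_{k,i}$ is Liouville at $+\infty$. Choose $t\in I$ different from all the $-\chi_j$. After multiplying $M$ by $e^t$ and rescaling $x$, we may assume that $t=0$. Let $J$ be a neighborhood of $0$, and let $z$ act as $\mu\sigma$.

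Take $f_m$ from Lemma 1.4.3 for the module $\mu N^{-1}\sigma$, and put $u=\Psi f_m$. By the last two identities of Lemma 3.2.1, $\|\mathcal Lu\|_0$ is exponentially small in $m$ and $\|u\|_0$ is bounded below. By (1.1), this remains true after truncating $u$ to frequencies in $[0,2m]$.

Write $u_n=Z_nw_n$. Then $(\mathcal Lu)_n=Z_n(w_n-e^\Gamma w_{n-1})$. The matrix $1-xe^\Gamma$ is invertible over $\mathcal B_0$, since no $\chi_j$ is zero. Hence $\|u\|_0\le e^{o(m)}\|\mathcal Lu\|_0$, a contradiction. ∎

As in Corollary 2.4.2, the irregular points form a set of Hausdorff dimension zero.

## Appendix A. Construction of the exponents

We prove Theorem 1.4.2. Fix a Robba module $T=A\sigma$ of rank $r$ on $I$, and a compact interval $J\subset I$.

### A.1. Products along an orbit

The following estimate is classical; compare [AJ].

**Lemma A.1.1.** *Let $|z|\le2$, and let $k$ run through $n$ consecutive integers. Let $k_0$ minimize $|z-q^k|$. Then, uniformly,*
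$$\sum_{k\ne k_0}\log|z-q^k|=n\log^+|z|+o(n).$$

*Proof.* By equidistribution, $\sum_k\log\max(|z-q^k|,\epsilon)=n(\log^+|z|+O(\epsilon))+o(n)$. It remains to bound $\sum_{k\neq k_0}\log^+(\epsilon/|z-q^k|)$.

Let $d\le n$ be the largest continued fraction denominator of the angle of $q$. Our $n$ points are $|q^d-1|$-separated, and any $d$ consecutive ones are $1/d$-separated. Split them into at most $2n/d$ groups of at most $d$ consecutive points. In each group, the point closest to $z$ contributes $o(d)$ by (D), unless it is $q^{k_0}$. The other points contribute $O(\epsilon d)$ in total. Now let $\epsilon\to0$. ∎

### A.2. Approximate annihilating polynomials

**Lemma A.2.1.** *There is an integer $m$ such that, for all large $n$, there is a polynomial $D$ of degree less than $mn$ with $\max_{\mathbb T}|D|=1$ and*
$$\|D(q^kT)e_i\|_J\le e^{-n}\qquad(0\le k<n,\ 1\le i\le r).$$

*Proof.* Choose compact intervals $J\Subset J_1\Subset J_2\subset I$. Let $H_j$ be the Hilbert space of vector Laurent series with square norm $\sum|f_k|_2^2\,w_{J_j}(k)^2$. It embeds continuously in $\mathcal B_J^r$. The singular values of $H_2\to H_1$ satisfy $s_d=O(e^{-4cd})$ for some $c>0$.

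The powers of $T$ grow subexponentially on both spaces. Replace each norm by the equivalent Hilbert norm $(\sum_{j\ge0}e^{-2cj}\|T^jf\|^2)^{1/2}$. Now $\|T\|\le e^c$ on both spaces, and we still have $s_d=O(e^{-4cd})$.

Let $\Pi$ be the projection on the first $d$ singular vectors. It is orthogonal in both spaces. The identity
$$T^j-(\Pi T)^j\Pi=\sum_{i=0}^j(\Pi T)^{j-i}(1-\Pi)T^i$$
shows that the left side has norm at most $(j+1)e^{cj}s_{d+1}$ from $H_2$ to $H_1$.

Let $D$ be the characteristic polynomial of $\Pi T$ on the range of $\Pi$, normalized on $\mathbb T$. Its coefficients have modulus at most $1$. By the Cayley–Hamilton theorem, $\|D(T)\|_{H_2\to H_1}\le e^{-2cd}$ for large $d$. Since $D(q^kT)=x^{-k}D(T)x^k$, we get $\|D(q^kT)e_i\|_J\le Ce^{Ck-2cd}$. Take $d=mn-1$ with $m$ large. ∎

**Lemma A.2.2.** *For all large $n$, there are fewer than $m$ points $z_j$, with $|z_j|=1+o(1)$, such that the polynomial*
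$$\Theta(z)=\prod_j\prod_{|k|<n}(z-q^kz_j)^{6m}$$
*satisfies $\max_{\mathbb T}|\Theta|\le e^{o(n)}$ and $\|\Theta(T)e_i\|_J\le e^{-n/4+o(n)}$ for all $i$.*

*Proof.* Let $Z=\{e^{-\delta_n}\le|z|\le e^{\delta_n}\}$, where $\delta_n\to0$ so slowly that $(z-T)^{-1}$ has norm at most $n$ on $\mathcal B_J^r$ for $z\in\partial Z$. Put $\tau=e^{-n/4}$, $\rho=e^{-n/(8m)}$ and $D_k(z)=D(q^kz)$. Consider
$$Y=\{z\in Z:\ |D_k(z)|<\tau\text{ for }0\le k<n\}.$$

Call a family $(z_j)$ in $Y$ separated if $|z_i-q^kz_j|\ge\rho$ for $i\ne j$ and $|k|<n$. Suppose that a separated family has $m$ members. Apply Lagrange interpolation to $D$ at the $mn$ points $q^kz_j$, $0\le k<n$. By Lemma A.1.1, the interpolating polynomials are at most $\rho^{-m}e^{o(n)}$ on $\mathbb T$. So $1\le\tau\rho^{-m}e^{o(n)}$, which is false for large $n$.

Take a maximal separated family. Every point of $Y$ is then within $\rho$ of a root of $\Theta$. By Lemma A.1.1,
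$$|\Theta|\le e^{o(n)}\text{ on }Z,\qquad|\Theta|\le\rho^{6m}e^{o(n)}=\tau^3e^{o(n)}\text{ on }Y .$$

We omit factors $e^{o(n)}$ in the rest of the proof. Let $\chi_0\colon\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put
$$S=\sum_k|D_k|^2,\qquad\chi=\chi_0(S/\tau^2),\qquad a_k=\chi\overline{D_k}/S .$$
Then $\sum a_kD_k=\chi$. On $Z$ we have $|a_k|\le\tau^{-1}$ and $|\bar\partial a_k|\le\tau^{-2}$. Outside $Y$ we have $\chi=1$ and $\bar\partial\chi=0$.

Let $Q_k(z)$ be the polynomial $(D_k(z)-D_k(w))/(z-w)$ evaluated at $w=T$. Its norm is subexponential on $Z$. Put $u=\sum a_kQ_ke_i$. Then
$$(z-T)^{-1}e_i-u=(z-T)^{-1}\Bigl((1-\chi)e_i+\sum a_kD_k(T)e_i\Bigr).$$
On $\partial Z$, the product of this vector with $\Theta$ has norm at most $\tau^3$. By the formulas of Cauchy and Stokes, it remains to show that $\|\Theta\,\bar\partial u\|_J\le\tau$ on $Z$.

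On $Y$ this follows from $|\Theta|\le\tau^3$. At a point outside $Y$, choose $l$ with $|D_l|\ge\tau$. Since $\sum D_k\bar\partial a_k=0$ there,
$$D_l\,\bar\partial u=\sum_k\bar\partial a_k\,(D_lQ_k-D_kQ_l)e_i=\sum_k\bar\partial a_k\,\bigl(Q_kD_l(T)-Q_lD_k(T)\bigr)e_i .$$
Hence $\|\bar\partial u\|_J\le\tau^{-1}\tau^{-2}\tau^4=\tau$. ∎

### A.3. Proof of Theorem 1.4.2, part 1

The mean of $\log|\det A|$ vanishes on every circle. So $\det A=\delta e^{\varphi}$, where $|\delta|=1$ and $\varphi$ has no constant term. By (D), we can solve $u-\sigma u=\varphi$ on $X_I$. After the change of basis $\operatorname{diag}(e^u,1,\dots,1)$, we may assume that $\det A=\delta$.

Choose a compact $J_1\subset I$ containing the $1/C_0$-neighborhood of $J$, with $C_0\ge1$. Put
$$\theta=\Delta(2rC_0n)/n=e^{-o(n)}.$$
We call a term *negligible* if its norm on $J$ is at most $e^{-n/4+o(n)}$.

*Step 1: separating the roots.* Join two of the roots $q^kz_j$ of $\Theta$ if their distance is at most $\theta$. Call the connected components *clusters*. Two roots with the same $j$ are at distance at least $\Delta(2n)/2>m\theta$, so no chain of at most $m$ steps joins them. A shortest chain between two roots with equal $j$ would have at most $m$ steps. Hence a cluster contains at most one root for each $j$, and its diameter is at most $m\theta$.

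For a cluster $c$, let $\nu_c$ be one of its points and let $\phi_c$ be the corresponding monic factor of $\Theta$. Its degree is at most $6m^2$. Let $\Gamma_c$ be the boundary of the $\theta/2$-neighborhood of $c$, and put
$$\pi_c(w)=\frac1{2\pi i}\int_{\Gamma_c}\frac{\Theta(z)-\Theta(w)}{(z-w)\Theta(z)}dz,\qquad u_c(w)=\frac1{2\pi i}\int_{\Gamma_c}\frac{\phi_c(z)-\phi_c(w)}{(z-w)\Theta(z)}dz .$$
Both $\pi_c/\Theta$ and $u_c/\phi_c$ equal the polar part of $1/\Theta$ along $c$. So $\sum_c\pi_c=1$ and $\phi_c\pi_c=u_c\Theta$.

By Lemma A.1.1, $|\Theta|\ge e^{-o(n)}$ on $\Gamma_c$. Hence $\pi_c$ and $u_c$ have degree $O(n)$ and coefficients at most $e^{o(n)}$. The vectors $f_{c,i}=\pi_c(T)e_i$ therefore satisfy
$$\sum_cf_{c,i}=e_i,\qquad\|f_{c,i}\|_{J_1}\le e^{o(n)},\qquad\phi_c(T)f_{c,i}\text{ is negligible}.$$

*Step 2: determinants are monomials.* Let $w=\det(g_1,\dots,g_r)$, where each $g_j$ has the form $f_{c_j,i}$ or $Tf_{c_j,i}$. We claim that $w$ is either negligible or, up to a negligible term, a monomial $w_kx^k$ with
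$$|k|\le C_0n,\qquad|\delta q^k-\nu_{c_1}\cdots\nu_{c_r}|\le\sqrt n\,\theta. \tag{A.1}$$

Let $\psi$ be the characteristic polynomial of multiplication by $y_1\cdots y_r$ on $\bigotimes_j\mathbb C[y_j]/(\phi_{c_j})$. Its degree is bounded, and its roots are within $O(\theta)$ of $\nu_{c_1}\cdots\nu_{c_r}$. By the Cayley–Hamilton theorem and Euclidean division,
$$\psi(y_1\cdots y_r)=\sum_jR_j(y)\,\phi_{c_j}(y_j),$$
where the $R_j$ have bounded degrees and bounded coefficients.

Let $y_j$ act as $T$ on the $j$-th column. Since $\det(Tg_1,\dots,Tg_r)=\delta\sigma w$, we see that $\psi(\delta\sigma)w$ is negligible. If the second inequality in (A.1) fails, then $|\psi(\delta q^k)|\ge e^{-o(n)}$. So these frequencies contribute a negligible term to $w$. By (1.1), so do the frequencies $|k|>C_0n$. Finally, at most one $k$ satisfies (A.1), because $2\sqrt n\,\theta<\Delta(2C_0n)$. This proves the claim.

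*Step 3: the frame.* Expand $1=\det(e_1,\dots,e_r)$ using $e_i=\sum_cf_{c,i}$. There are at most $2mn$ clusters. So for some matrix $B=(f_{c_1,1},\dots,f_{c_r,r})$, the constant term of $\det B$ has modulus at least $(2mn)^{-r}$.

By Step 2, $\det B$ equals this constant up to a negligible term, and $|\delta-\nu_{c_1}\cdots\nu_{c_r}|\le\sqrt n\,\theta$. In particular $\|B^{\pm1}\|_J\le e^{o(n)}$. By Cramer's rule and Step 2, the entry $(i,j)$ of $B^{-1}A\,\sigma(B)$ is, up to a negligible term, either zero or a monomial $u_{ij}x^{k_{ij}}$ with
$$|k_{ij}|\le C_0n,\qquad q^{k_{ij}}=\nu_{c_j}/\nu_{c_i}+O(\sqrt n\,\theta).$$

Regard the pairs $(i,j)$ of the second kind as edges of a graph. Choose a spanning forest, and integers $|k_i|\le rC_0n$ with $k_{ij}=k_j-k_i$ on its edges. For any other edge, $k=k_{ij}-k_j+k_i$ satisfies $|k|\le rC_0n$ and $q^k=1+O(\sqrt n\,\theta)$. By the choice of $\theta$, this forces $k=0$.

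Put $K=\operatorname{diag}(k_i)$ and $\Lambda=(u_{ij})q^{-K}$, with $u_{ij}=0$ for pairs of the first kind. Then $B^{-1}TB-x^{-K}\Lambda\sigma x^K$ is negligible. Replacing $n$ by $5n$ gives a normalizing sequence. ∎

### A.4. Proof of Theorem 1.4.2, part 2

**Lemma A.4.1.** *Consider two normalizing sequences on $J$. There are $c,C>0$ such that, for large $n$, the eigenvalues $\nu_i$ of $\Lambda_n$ and $\nu_i'$ of $\Lambda'_n$ can be ordered so that $|\nu_i'-q^{l_i}\nu_i|\le e^{-cn}$ for some integers $|l_i|\le Cn$.*

*Proof.* We may assume that $0$ is interior to $J$. We drop the index $n$. Then $|\Lambda|$ and $|\Lambda'|$ are at most $e^{o(n)}$. The matrix $U=x^KB^{-1}B'x^{-K'}$ satisfies
$$\|U^{\pm1}\|_0\le e^{o(n)},\qquad\sum_k|q^k\Lambda U_k-U_k\Lambda'|\le e^{-n+o(n)},\qquad\sum_{|k|>Cn}|U_k|\le e^{-n},$$
for a suitable $C$. Put $c=1/(2r^2)$. Say that $\nu_i$ and $\nu_j'$ are neighbors if $|\nu_j'-q^k\nu_i|\le e^{-cn}$ for some $|k|\le Cn$.

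Suppose that the desired ordering does not exist. By Hall's marriage theorem, some family of eigenvalues of $\Lambda'$ has fewer neighbors than members. Let $V'$ be a $\Lambda'$-stable subspace whose eigenvalues are this family. Let $V$ be a $\Lambda$-stable subspace whose eigenvalues are its neighbors. Then $\dim V'>\dim V$.

For $|k|\le Cn$, the operator $Y\mapsto q^k\Lambda Y-Y\Lambda'$ on $\operatorname{Hom}(V',\mathbb C^r/V)$ has all its eigenvalues of modulus at least $e^{-cn}$. By Cramer's rule, its inverse has norm at most $e^{n/2+o(n)}$. Summing over $k$, the map $V'\to\mathbb C^r/V$ induced by $U(1)$ has norm at most $e^{-n/2+o(n)}$.

Some unit vector of $V'$ has its image under $U(1)$ orthogonal to $V$. That image is exponentially small, which contradicts $|U(1)^{-1}|\le e^{o(n)}$. ∎

Fix a normalizing sequence on an interval $J_0$. Its terms of index $2n$ form another one. Apply Lemma A.4.1 to this pair for $n=2^j$, and order the eigenvalues $\nu_{i,j}$ of $\Lambda_{2^j}$ inductively so that
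$$|\nu_{i,j+1}-q^{l_{i,j}}\nu_{i,j}|\le e^{-c2^j},\qquad|l_{i,j}|\le C2^j .$$
Put $m_{i,j}=\sum_{j'<j}l_{i,j'}=O(2^j)$. Then $q^{-m_{i,j}}\nu_{i,j}$ converges to a number $\lambda_i$, with error $O(e^{-c2^j})$. So (1.2) holds for the normalizing sequence whose $n$-th term is the term of index $2^{\lceil\log_2n\rceil}$.

Now take any normalizing sequence on any $J$. Choose a third one on an interval containing $J$ and $J_0$, and apply Lemma A.4.1 on $J_0$ and on $J$. This gives (1.2) in general.

Finally, assume that $0\in J_0$, and let $v$ be a unit eigenvector of $\Lambda_n$ for $\nu_i$. The vector $f=B_nx^{-K_n}v$ satisfies $\|(T-\nu_i)f\|_0\le e^{-n+o(n)}\|f\|_0$. The spectrum of $T$ on $\mathcal B_0^r$ lies in $\mathbb T$, so $|\lambda_i|=\lim|\nu_i|=1$. ∎
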